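\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large\bf $K^0$ rotated two-flavor pairing in neutral quark matter:}
\centerline{\Large\bf a stable successor of the gapless color-flavor locked phases}
\vspace{1cm}

\begin{center}
\begin{minipage}{13cm}
Neutral three-flavor quark matter is studied in mean-field theory at
leading order in the high-density expansion. We show that every
spin-zero pairing pattern is electrically and color neutral, at the
chemical potentials of unpaired matter, if the right-handed
condensate is the left-handed one with $d$ and $s$ interchanged.
This gives a new homogeneous phase, with $ud$ pairing in one
chirality and $us$ pairing in the other. For
$2.52\Delta_0\le m_s^2/2\mu\le 3.56\Delta_0$, where $\Delta_0$ is
the color-flavor locked gap, we prove that it has the lowest free
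energy when each chirality is allowed three arbitrary gaps and an
arbitrary color orientation. In particular it lies below the gapless
color-flavor locked phases, with or without $K^0$ condensation. It
is entered by a first-order transition between $2.29\Delta_0$ and
$2.52\Delta_0$. Throughout the stated range it is linearly stable
against static gauge-field and gap fluctuations of every wavelength,
so it has no chromomagnetic instability.

\vspace{0.5cm}
{\bf PACS number(s): 12.38.-t, 12.39.Fe, 25.75.Nq}
\end{minipage}
\end{center}

\vspace{0.4cm}\noindent{\bf I. INTRODUCTION}\vspace{0.2cm}

Three-flavor quark matter at the highest densities is color-flavor
locked (CFL) \cite{arw}. At lower density the pairing is strained by
the strange quark mass, through
\begin{equation}
\mu_S=\frac{m_s^2}{2\mu},
\end{equation}
where $\mu$ is the quark chemical potential. The first response is
$K^0$ condensation (CFL$K^0$) \cite{bs}. When $\mu_S$ is comparable
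with the CFL gap $\Delta_0$, pairs break and gapless phases appear,
either without the kaon condensate (gCFL) \cite{akr} or with it
(gCFL$K^0$) \cite{ks}. The gCFL phase has imaginary Meissner masses
\cite{inst} and cannot be the ground state.

Zhang and Kapusta \cite{zk} obtained the neutral CFL$K^0$ solution
at nonzero electron chemical potential. They argued that the gapless
onset near $\mu_S=4\Delta_0/3$ is of first order, and conjectured
that kaon condensation removes at least part of the instability. The
most complete leading-order study that we know is the numerical one
of Gerhold, Sch\"afer and Kryjevski \cite{gsk}. There the onset, at
$1.35\Delta_0$, is continuous, and a first-order transition follows
at $1.61\Delta_0$. Beyond that point some Meissner masses are again
imaginary, and a Goldstone boson current cures them only in a very
narrow window. Conventional pairing has not offered a way out. The
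neutral two-flavor phase (2SC) loses to unpaired matter at
$2.52\Delta_0$ \cite{ar}, and all the patterns classified in
Ref.~\cite{rs} are stressed. In these works the two chiralities
carry the same gap in each flavor channel. The phase proposed below
does not, and it is also absent from the lists of phases in the NJL
studies with pseudoscalar condensates \cite{njl}.

In this paper we use the free energy of Ref.~\cite{gsk}, but treat
the two chiralities independently. First, we show that a maximal
$K^0$ rotation neutralizes any pairing pattern, so that the neutral
problem becomes an unconstrained minimization. Applied to two-flavor
pairing, this produces a phase (termed 2SC$K^0$) whose cost of
neutrality is half that of 2SC. Then we prove that, among states
with three arbitrary gaps in each chirality, 2SC$K^0$ is the
absolute minimum for
\begin{equation}
2^{4/3}\Delta_0\le\mu_S<2^{11/6}\Delta_0, \label{window}
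\end{equation}
that is, from $2.52\Delta_0$ to $3.56\Delta_0$. Finally, we compute
its static response at all wave numbers. This establishes its
stability and the order of the transition.

\vspace{0.4cm}\noindent{\bf II. ELECTRIC/COLOR NEUTRALITY UNDER THE
$K^0$ ROTATION}\vspace{0.2cm}

We work at zero temperature with $m_u=m_d=0$, and neglect instantons
and color-symmetric condensates. The gaps, $\mu_S$, $\mu_e$ and the
color chemical potentials $\mu_a$ are all counted as of order
$\Delta_0\ll\mu$. We keep the terms of order $\mu^2\Delta_0^2$, to
all orders in $\mu_S/\Delta_0$. The electron term
$-\mu_e^4/12\pi^2$ is of higher order.

For each chirality $\chi=L,R$ the gap matrix is
$M_{\alpha i,\beta i'}=\epsilon_{\alpha\beta\gamma}\epsilon_{ii'l}
\Phi_{\gamma l}$, with Greek color and Latin flavor indices. The
shifts of the nine Fermi momenta from their mean form the matrix
\begin{equation}
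y=-\mu_S\left(S-\tfrac13\right)-\mu_eQ+\mu_aT_a=y_0+\delta y,
\end{equation}
where $S$ projects on the strange quark and
\begin{equation}
y_0={\rm diag}_{uds}(0,h,-h),\qquad h=\frac{\mu_S}{2},\qquad
\delta y=-(\mu_e-h)Q+\mu_aT_a .
\end{equation}
Unpaired matter is neutral at $\delta y=0$, where its free energy is
denoted by $\Omega_N$. Let $\xi$ be the momentum measured from the
mean Fermi surface, $\omega$ the Euclidean frequency, and
$z=\xi+i\omega$. The mean-field free energy \cite{ks,gsk} can then
be written as
\begin{equation}
\Omega=\Omega_N+\frac{\mu^2}{8\pi^2}\sum_{\chi=L,R}
\left[W(\Phi_\chi;y)-2\,{\rm Tr}\,\delta y^2\right],\label{omega}
\end{equation}
\begin{equation}
W={\rm Tr}M^\dagger M\,\ln\frac{\Lambda^2}{D^2}
-\int_{|z|<\Lambda}\frac{d^2z}{\pi}
\ln\left|\frac{\det K(M)}{\det K(0)}\right|,\qquad
K=\begin{pmatrix}z-y&M\\-M^\dagger&\bar z-y^T\end{pmatrix},
\label{W}
\end{equation}
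with $\Lambda\to\infty$. The last term in Eq.~(\ref{omega}) is the
response of free quarks, simplified by ${\rm Tr}\,y_0\delta y=0$.
The coupling has been traded for the two-flavor gap $D$. For CFL
pairing at $y=0$, the minimum of Eq.~(\ref{W}) gives the usual
relation $D=2^{1/3}\Delta_0$.

At fixed gaps, $\Omega$ is the ground-state energy of a Hamiltonian
linear in $\delta y$. It is therefore concave in $\delta y$, and the
neutral point is its maximum. Consequently any neutral state obeys
\begin{equation}
\Omega-\Omega_N\ \ge\ \frac{\mu^2}{8\pi^2}
\left[W(\Phi_L;y_0)+W(\Phi_R;y_0)\right],\label{lower}
\end{equation}
with equality only if it is neutral at $\delta y=0$.

This bound can be saturated. Under $z\to-z$ and $y\to-y$, $K$ goes
to $-\tau_3K\tau_3$, with $\tau_3$ acting on the Nambu-Gorkov index.
Hence $W(\Phi;-y)=W(\Phi;y)$. Let $\Phi'$ be obtained from $\Phi$ by
interchanging $d$ and $s$. The interchange reverses $y_0$. It leaves
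$\delta y$ unchanged, because $d$ and $s$ have the same gauge
charges. Thus
\begin{equation}
W(\Phi';y_0+\delta y)=W(\Phi;-y_0+\delta y)=W(\Phi;y_0-\delta y).
\label{mirror}
\end{equation}
If $\Phi_R=\Phi_L'$, then $\Omega$ is even in $\delta y$. The
electric charge and all eight color charges therefore vanish at
\begin{equation}
\mu_e=\frac{\mu_S}{2},\qquad \mu_a=0,\label{neutral}
\end{equation}
\emph{whatever $\Phi_L$ is}. Together with Eq.~(\ref{lower}), this
gives
\begin{equation}
\min_{\rm neutral}\Omega=\Omega_N+\frac{\mu^2}{4\pi^2}
\min_\Phi W(\Phi;y_0).\label{reduction}
\end{equation}
The right-hand side involves one chirality and no constraint.

Up to phases, interchanging $d$ and $s$ in one chirality is the
maximal $K^0$ rotation $\exp(i\pi\lambda_6/2)$. For $\Phi_L\propto1$
it produces CFL$K^0$. Indeed the line of neutral solutions
$\mu_3=\mu_e-\mu_S/2$, $\mu_8=\mu_e/2-\mu_S/4$ of Ref.~\cite{zk}
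passes through Eq.~(\ref{neutral}). In that insulating phase the
electrons select a point on the line, without changing $\Omega$ at
our order.

We now evaluate $W(\Phi;y_0)$ for
\begin{equation}
\Phi=U\,{\rm diag}(\Delta_1,\Delta_2,\Delta_3),\label{ansatz}
\end{equation}
where $U$ is a unitary color matrix and $\Delta_{1,2,3}$ are the
$ds$, $us$ and $ud$ gaps. Both $U$ and the gaps may differ between
$L$ and $R$. This class contains CFL with any octet meson
condensate, gCFL, the gCFL$K^0$ states of Refs.~\cite{zk,gsk}, and
the phases with one or two vanishing gaps, gapless or not. Since
$y_0$ is color blind, $U$ drops out. From here on we set $D=1$,
except in final results, and write
\begin{equation}
x_l=|\Delta_l|^2,\quad \sigma=x_1+x_2+x_3,\quad
\delta=x_3-x_2,\quad \varepsilon^2=4x_1x_2x_3,\quad t=|z|^2 .
\end{equation}
By Eq.~(\ref{mirror}) we may assume $\delta\ge0$.

The matrix $K$ splits into the $bd$-$gs$, $bu$-$rs$ and $rd$-$gu$
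channels and the block $(ru,gd,bs)$, so that
\begin{equation}
W=P(x_1;h)+P(x_2;h/2)+P(x_3;h/2)+T.\label{split}
\end{equation}
Here $P(x;m)$ is the standard potential of two species whose Fermi
momenta differ by $2m$ \cite{sh}:
\begin{equation}
P(x;m)=\begin{cases}
2x\ln x-2x+4m^2,& x\ge m^2,\\[2pt]
4\int_0^x dx'\,\ln\left(m+\sqrt{m^2-x'}\right),& x\le m^2.
\end{cases}\label{P}
\end{equation}
The term $T$ is Eq.~(\ref{W}) for the last block, in which
${\rm Tr}M^\dagger M=2\sigma$. By the Cauchy-Binet formula the
determinant of this block is
$\sum_{I,J}|M_{IJ}|^2\prod_{i\notin I}(z-y_i)
\prod_{i'\notin J}(\bar z-y_{i'})$, where $M_{IJ}$ runs over the
minors of $M$. The minors of order two contribute
$|\sigma z+h\delta|^2$, and that of order three contributes
$\varepsilon^2$. Adding orders zero and one and completing the
square, we obtain
\begin{equation}
\det K=|F|^2+\varepsilon^2-4x_1h^2\omega^2,\qquad
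F=z(t+\sigma)-h^2\bar z+h\delta .\label{det}
\end{equation}

For $x_1=x_2=0$ the last block is just one more $ud$ channel, and
$W=2P(x_3;h/2)$. For $h<2$ the gap equation is solved by $x_3=1$,
with $W=2h^2-4$. The corresponding neutral state is 2SC$K^0$. Its red
and green quarks form $u_Ld_L$ and $u_Rs_R$ pairs, and
\begin{equation}
\Delta_3^L=\Delta_2^R=D,\qquad
\Omega_{2SCK^0}-\Omega_N=\frac{\mu^2}{\pi^2}
\left(\frac{\mu_S^2}{8}-D^2\right).\label{new}
\end{equation}
The state is homogeneous and isotropic, and it breaks parity. The
mismatch of every pair is $m=\mu_S/4$, which is below $D/\sqrt2$ in
the range (\ref{window}). No pairs are therefore broken.

The mechanism is simple. Locking the $u_L$ and $d_L$ Fermi surfaces
creates a charge density $+\mu^2\mu_S/4\pi^2$, and locking $u_R$ and
$s_R$ creates the opposite one. In ordinary 2SC the two charges add,
$\mu_e$ must rise to $\mu_S$, and $\mu_S^2/8$ in Eq.~(\ref{new}) is
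replaced by $\mu_S^2/4$ \cite{ar}. Cancellation of charge between
different pairing patterns is familiar from mixed phases \cite{nbo}.
Here the two patterns occupy the same volume, so there is no surface
or Coulomb energy.

\vspace{0.4cm}\noindent{\bf III. PHASE TRANSITION TO THE 2SC$K^0$
PHASE}\vspace{0.2cm}

We now show that no state of the form (\ref{ansatz}) lies below
Eq.~(\ref{new}) in the range (\ref{window}), which is $1\le h^2<2$.
Rescaling $z$ in Eq.~(\ref{W}) gives
\begin{equation}
W(h^2x_l;h)=h^2\left[W(x_l;1)+4\sigma\ln h^2\right].\label{scale}
\end{equation}
It is therefore enough to study $h=1$. Put $p(x)=P(x;\frac12)$,
$P_1(x)=P(x;1)$ and $\psi(x)=2(x\ln x-x+1)\ge0$. The inequality to
be proved is
\begin{equation}
W(x_l;1)\ \ge\ B(\sigma)\equiv\begin{cases}
-4\sigma\ln2,&\sigma\le\frac12,\\
2p(\sigma),&\frac12\le\sigma\le1,\\
-2,&\sigma\ge1,
\end{cases}\label{claim}
\end{equation}
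with equality possible only for $x_1=x_2=0$.

We begin with the two-species terms. By Eq.~(\ref{P}), $p=\psi-1$
for $x\ge\frac14$. Moreover $p\ge-1$, $p$ decreases on $[0,1]$, and
$p$ is concave on $[0,\frac14]$. On $[0,1]$ the function $P_1'$ is
concave, and hence so is its average $P_1(x)/x$. Comparing with
chords, and minimizing $p/x$ and $P_1/x$, we find
\begin{equation}
\begin{aligned}
p(x)&\ge-2x\ln2,&\quad p(x)&\ge-0.773\,x\quad(x\le\tfrac14),\\
P_1(x)&\ge2x\ln2,&\quad
P_1(x)&\ge4x\ln2-(4\ln2-2)x^2\ge2x\quad(x\le1).
\end{aligned}\label{elem}
\end{equation}

Next we turn to $T$. The determinant (\ref{det}) is nonnegative, so
dropping its last term can only lower $T$. Therefore
\begin{equation}
T\ge T_0(\sigma,\delta)-Y,\qquad
Y=\int\frac{d^2z}{\pi}\ln\left(1+\frac{\varepsilon^2}{|F|^2}\right),
\end{equation}
where $T_0$ is computed with $\det K=|F|^2$. For $x_1=0$ one has
$T=T_0$.

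The angular integral can be done exactly. Let
$z=\sqrt t\,e^{i\theta}$ and $f(\xi)=\xi^3+(\sigma-1)\xi$, and
define
\begin{equation}
\rho\pm\eta=\sqrt{\left[f(\sqrt t)\pm\delta\right]^2+\varepsilon^2},
\qquad R=\sqrt{\rho^2+4t(t+\sigma)} .
\end{equation}
Then $|F|^2+\varepsilon^2=|\rho\cos\theta+\eta+iR\sin\theta|^2$.
This is the squared modulus of
$\frac12(R+\rho)w^2+\eta w-\frac12(R-\rho)$ at $w=e^{i\theta}$. The
polynomial is nonnegative at $w=\pm1$ and nonpositive at $w=0$, so
its roots lie in $[-1,1]$. Jensen's formula gives
\begin{equation}
\int_0^{2\pi}\frac{d\theta}{2\pi}\ln\left(|F|^2+\varepsilon^2\right)
=2\ln\frac{\rho+R}{2}.\label{jensen}
\end{equation}
The derivative of the right-hand side with respect to $\rho$ is
$2/R$. Since $\rho\ge|f|$, we also have $R\ge\sqrt t\,(1+\sigma)$.

At $\varepsilon=0$, $\rho=\max(|f|,\delta)$. Integration over $t$
gives $T_0(\sigma,0)=0$ for $\sigma\le1$ and
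$T_0(\sigma,0)=\psi(\sigma)$ for $\sigma\ge1$. At the other end,
$T_0(\sigma,\sigma)=p(\sigma)$. In between,
\begin{equation}
-\frac{\partial T_0}{\partial\delta}=\int_{|f(\sqrt t)|<\delta}
\frac{2\,dt}{\sqrt{\delta^2+4t(t+\sigma)}}\ge0,\label{dT}
\end{equation}
so that $T_0\ge p(\sigma)$ always. Suppose that $\sigma\ge1$, or
that $\delta>\delta_0\equiv2[(1-\sigma)/3]^{3/2}$. The domain of
integration is then $t<\tau^2$, where $f(\tau)=\delta$ and
$0\le\tau\le1$. With $\nu=\sigma+\tau^2$ one has
$\sigma\pm\delta=(1\pm\tau)(\nu\mp\tau)$, and the integral is
\begin{equation}
-\frac{\partial T_0}{\partial\delta}=\ln\frac{\nu+\tau}{\nu-\tau}.
\label{L}
\end{equation}
For $\sigma\ge1$ it follows, as differentiation confirms, that
\begin{equation}
T_0=(\sigma+\delta)\ln(\nu-\tau)+(\sigma-\delta)\ln(\nu+\tau)
-2\sigma+2-\tau^2.\label{T0}
\end{equation}

These formulas imply the linear bound
\begin{equation}
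T_0\ge p(\sigma)+\frac{2x_2+x_1}{\max(\sigma,1)}\qquad
(\sigma\ge\tfrac12),\label{Tlin}
\end{equation}
in which $2x_2+x_1=\sigma-\delta$. For $\sigma\ge1$, Eq.~(\ref{L})
increases with $\tau$, so $T_0$ is concave in $\delta$ and
Eq.~(\ref{Tlin}) is its chord. For $\frac12\le\sigma\le1$ consider
$E(\delta)=T_0-p(\sigma)-\sigma+\delta$. Concavity in $\sigma$ gives
$E(0)\ge0.38(1-\sigma)$. When $\delta\le\delta_0$, the domain in
Eq.~(\ref{dT}) lies in $\sqrt t\le2\sqrt{(1-\sigma)/3}$, and the
bound on $R$ gives $E'\ge-1.18$. Since $\delta_0\le0.28(1-\sigma)$,
we have $E\ge0$ up to $\delta_0$. Beyond $\delta_0$, Eq.~(\ref{L})
shows that $E'<0$ exactly when $\tau+\sigma/\tau<\coth\frac12$. This
is an interval in $\tau$ containing $\tau=1$. Thus $E$ has no
interior minimum there, and $E(\sigma)=0$ completes the proof of
Eq.~(\ref{Tlin}).

We need two bounds on $Y$. Eq.~(\ref{jensen}) and the bound on $R$
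give
\begin{equation}
Y\le\frac{2}{1+\sigma}\int_{-\infty}^\infty d\xi
\left[\sqrt{(f(\xi)+\delta)^2+\varepsilon^2}-|f(\xi)+\delta|\right].
\end{equation}
The integrand decreases with $|f+\delta|$. For $\sigma\ge1$ the set
$|f+\delta|\le\lambda$ has length at most $2\lambda^{1/3}$, because
$f'\ge3\xi^2$. For any monic cubic its length is at most
$4(\lambda/2)^{1/3}$, by P\'olya's theorem \cite{polya}. We also use
\[
\int_0^\infty\left(\sqrt{1+\xi^6}-\xi^3\right)d\xi=
\frac{\Gamma(\frac16)\Gamma(-\frac23)}{6\,\Gamma(-\frac12)}<1.052
\]
and $x_3^4x_2x_1\le4^4(\sigma/6)^6$. The first bound is then
\begin{equation}
Y\le\frac{C\,\varepsilon^{4/3}}{1+\sigma}
\le\frac{C'\sigma}{1+\sigma}\sqrt{x_1x_2},\qquad
(C,C')=\begin{cases}(6.68,\ 7.09),&\sigma\le1,\\
(4.21,\ 4.47),&\sigma\ge1.\end{cases}\label{Y1}
\end{equation}

The second bound is for $\sigma>1$. In this case $F_0=F-\delta$ is
the gradient of the strictly convex function
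$t^2/4+(\sigma-1)\xi^2/2+(\sigma+1)\omega^2/2$. It can serve as the
integration variable in $Y$, with weight $1/{\cal J}$, where
${\cal J}=3t^2+(4\sigma+2)t-4\omega^2+\sigma^2-1$. On a line of
fixed ${\rm Im}F_0=\omega(t+\sigma+1)$, both $|{\rm Re}F_0|$ and
${\cal J}$ grow with $t$. On each such line the integrand is
therefore a product of two symmetric decreasing functions of
${\rm Re}F_0$, centered at $0$ and at $-\delta$. Hence $Y$ is
largest at $\delta=0$. There, Eq.~(\ref{jensen}) and the Schwarz
inequality give
\[
\frac{\partial Y}{\partial\varepsilon^2}=\int_0^\infty\frac{dt}{\rho R}
\le\int_0^\infty\frac{dt}{t(2\sigma t+\sigma^2-1)+\varepsilon^2}.
\]
We integrate over $\varepsilon^2$ and replace the resulting concave
function by its tangent at
$\varepsilon^2=(\sigma^2-1)^2/4\sigma$:
\begin{equation}
Y\le\int_0^\infty dt\,\ln\left[1+
\frac{\varepsilon^2}{t(2\sigma t+\sigma^2-1)}\right]
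\le\frac{\ln2}{4}\left(\sigma-\frac1\sigma\right)
+\frac{\pi\varepsilon^2}{2(\sigma^2-1)}.\label{Y2}
\end{equation}

Eq.~(\ref{claim}) now follows from
$W\ge p(x_3)+p(x_2)+P_1(x_1)+T_0-Y$ by considering five regions.

(i) $\sigma\le\frac12$. Here $x_2\le\frac14$. Using
$T_0\ge p(\sigma)$ and Eqs.~(\ref{elem}) and (\ref{Y1}),
\[
W-B\ge0.61x_2+3.38x_1-2.37\sqrt{x_1x_2}.
\]
This is positive unless $x_1=x_2=0$.

(ii) $\frac12\le\sigma\le1$. By Eqs.~(\ref{Tlin}) and (\ref{Y1}),
\[
W-B\ge\left[p(x_3)-p(\sigma)+p(x_2)+P_1(x_1)+2x_2+x_1\right]
-3.55\sqrt{x_1x_2}.
\]
If $x_2\le\frac14$, the bracket is at least $1.22x_2+3x_1$. If
$x_2>\frac14$, then $-p'(x)\ge2(\sigma-x)$ on $[x_3,\sigma]$, which
gives $p(x_3)-p(\sigma)\ge x_1^2+x_2^2$. Also $p(x)/x+x>-1$ for
$x\ge\frac14$, the minimum being at $x=\sqrt2-1$. The bracket is
then at least $x_2+3.77x_1$. In both cases $W>B$ unless $x_1=x_2=0$.

(iii) $\sigma\ge1$ and $x_2\le\frac14$. The same equations give
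\[
W+2\ge\psi(\sigma)+\Big(\frac2\sigma-0.773\Big)x_2
+\Big(2\ln2+\frac1\sigma\Big)x_1
-\frac{4.47\sigma}{1+\sigma}\sqrt{x_1x_2}.
\]
For $x_2=0$ the claim is evident. Otherwise we minimize over $x_1$,
and use $2\ln2+1/\sigma\ge1.19(1+\sigma)/\sigma$,
$\sigma^2/(1+\sigma)^3\le4/27$ and $2/\sigma\ge3.2-1.28\sigma$. The
result is $W+2\ge\psi(\sigma)-(1.91\sigma-2.42)x_2$. This is
positive, because $x_2\le\frac14$ and
$\psi(\sigma)\ge\max(0,\,0.48\sigma-0.55)$.

(iv) $1\le\sigma\le2$ and $x_2>\frac14$. Put
$x_\pm=(\sigma\pm\delta)/2$ and $\tilde x=x_1(1-x_1/\sigma)^2$, so
that $\varepsilon^2\le\sigma^2\tilde x$. Eq.~(\ref{elem}) gives
$P_1(x_1)\ge4\tilde x\ln2$. Convexity gives
$\psi(x_3)+\psi(x_2)\ge\psi(x_+)+\psi(x_-)+2x_1\ln(2/\sigma)$.
Hence
\[
W+2\ge V-(Y-\beta\tilde x),\qquad
V=\psi(x_+)+\psi(x_-)+T_0,\qquad\beta=2\ln\frac8\sigma .
\]
By Eq.~(\ref{L}), $\partial V/\partial\delta$ has the sign of
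$\nu^2-\nu-\sigma$. At its zero, Eq.~(\ref{T0}) gives
$V=2\sigma\ln(\sigma^2/\nu)+6-3\sigma-\nu$, whose total derivative
in $\sigma$ is $2\ln(\sigma^2/\nu)$. The minimum thus lies at
$\sigma^3=\sigma+1$, or $\sigma=1.3247\ldots$, where
$V=6-3\sigma-\sigma^2>0.27$.

For $\sigma\le1.4$, we use Eq.~(\ref{Y1}) and maximize over
$\tilde x$:
\[
Y-\beta\tilde x\le\frac{4}{27}\,
\frac{4.21^3\,\sigma^4}{(1+\sigma)^3\beta^2}<0.26,
\]
since the middle expression increases with $\sigma$. For
$\sigma\ge1.4$ we use Eq.~(\ref{Y2}). On $[1.4,1.6]$ one has
$\pi\sigma^2/2(\sigma^2-1)<3.21<\beta$, and on $[1.6,2]$ the same
holds with $2.6$ in place of $3.21$. Thus
$Y-\beta\tilde x\le\frac38\ln2<0.26$. In both cases $W>-2$.

(v) $\sigma\ge2$ and $x_2>\frac14$. We have
$\psi(x_3)+\psi(x_2)\ge\delta^2/\sigma$ and
$T_0\ge\psi(\sigma)-\delta/\sigma$. Treating $x_1\le1$ and
$1\le x_1\le\sigma-\frac12$ separately in Eq.~(\ref{elem}), we find
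$P_1(x_1)-\pi\varepsilon^2/2(\sigma^2-1)\ge-0.19(\sigma-\frac12)$.
Eq.~(\ref{Y2}) then gives
\[
W+2\ge\psi(\sigma)-\tfrac18-0.18\left(\sigma-1/\sigma\right)
-0.19\left(\sigma-\tfrac12\right).
\]
The right-hand side is positive at $\sigma=2$ and increasing. This
completes the proof of Eq.~(\ref{claim}).

We return to general $h$ through Eq.~(\ref{scale}). For
$1\le h^2<2$ the function $h^2[B(\sigma)+4\sigma\ln h^2]$ takes its
minimum $2h^2-4$ at $\sigma=1/h^2$. For $h^2\ge2$ its minimum is
zero. By Eq.~(\ref{lower}), \emph{every neutral state of the class
{\rm(\ref{ansatz})} satisfies}
\begin{equation}
\Omega-\Omega_N\ \ge\ \frac{\mu^2}{\pi^2}
\min\left(\frac{\mu_S^2}{8}-2^{2/3}\Delta_0^2,\ 0\right)
\qquad\text{for }\mu_S\ge2^{4/3}\Delta_0.\label{main}
\end{equation}
In the range (\ref{window}), equality requires pure $ud$ or pure
$us$ pairing with gap $D$ in each chirality. The two choices must
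differ, since otherwise the state is charged at $\delta y=0$. The
minimum is thus 2SC$K^0$ or its parity image, up to the matrices
$U_L$ and $U_R$, which are not fixed at this order. In particular
gCFL, gCFL$K^0$ and gapped or gapless 2SC lie strictly higher. At
$\mu_S=2^{11/6}\Delta_0$ the minimum jumps to unpaired matter.

Finally, we examine stability against static fluctuations of wave
vector ${\bf q}$. Now all nine complex components of $\Phi$ are
allowed. We hold $\delta y=0$, because the electric and
color-electric fields induced by a fluctuation can only add energy.
By Eq.~(\ref{mirror}) it suffices to treat the chirality with
$\Phi_{33}=1$. Let ${\bf v}$ be the Fermi velocity,
$j={\bf v}\cdot{\bf q}$, and $\langle\cdots\rangle$ the average over
the directions of ${\bf v}$.

Each component other than $\Phi_{33}$ creates two links between
quark species, and each link involves an unpaired quark. An unpaired
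quark has no anomalous propagator, so different links do not mix at
second order. The factor $e^{i{\bf q}\cdot{\bf r}}$ can be absorbed
in the field of that quark, which shifts its $y$ by $j$.

Consider a link $\delta M$ between an unpaired quark at $y_c$ and a
paired quark at $y_a$, whose partner is at $y_b$. As in
Eq.~(\ref{det}) with $x_1=0$, the ratio of determinants is
\[
\left|1+\frac{1}{(\bar z-y_a)(z-y_b)}
+\frac{|\delta M|^2}{(\bar z-y_a)(z-y_c)}\right|^2 .
\]
The function $G=\ln[1+(\bar z-y_a)(z-y_b)]$ is smooth, because its
argument has positive real part for $|y_a-y_b|=h<2$. The
Cauchy-Pompeiu formula then gives the coefficient of $|\delta M|^2$
in $W$:
\begin{equation}
2\ln\Lambda^2-2\,{\rm Re}\int_{|z|<\Lambda}\frac{d^2z}{\pi}\,
\frac{\partial_{\bar z}G}{z-y_c}
=2\ln\left[1+(y_c-y_a)(y_c-y_b)\right].
\end{equation}
For a link between two unpaired quarks, Eq.~(\ref{P}) gives
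$2\ln(y_c-y_{c'})^2$ instead. Adding the two links of each
component, we obtain the following coefficients of
$|\delta\Phi|^2$, with $\gamma=1,2$:
\begin{equation}
\begin{aligned}
\Phi_{\gamma3}:&\quad
2\left\langle\ln\left[1+(2-h^2)j^2+j^4\right]\right\rangle,\\
\Phi_{31},\ \Phi_{32}:&\quad 2N,\\
\Phi_{\gamma2}:&\quad N+2\left\langle\ln(h+j)^2\right\rangle,\\
\Phi_{\gamma1}:&\quad N+2\left\langle\ln(2h+j)^2\right\rangle,
\end{aligned}\label{kernels}
\end{equation}
where $N=\langle\ln[(1+2h^2+j^2)^2-9h^2j^2]\rangle$.

For $h^2\le2$ the first line is nonnegative in each direction
${\bf v}$ separately. Minimizing over $j^2$ gives
$N\ge\ln[9h^2(1-h^2/4)]\ge\ln6.75>1.90$ for $1\le h^2\le2$. The
remaining average is the function known from crystalline pairing
\cite{abr}. With $\zeta=q/h$,
\[
\left\langle\ln(h+j)^2\right\rangle=\ln h^2-2
+\frac1\zeta\ln\left|\frac{1+\zeta}{1-\zeta}\right|+\ln|1-\zeta^2|
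\ \ge\ \ln h^2-0.83,
\]
the minimum being at $\zeta=1.1997$. The last three lines of
Eq.~(\ref{kernels}) are therefore positive for every $q$.

For $\Phi_{33}$ the mismatch drops out, since it multiplies a
conserved number and is smaller than the gap. Let
$e_\pm=[(\xi\pm j/2)^2+1]^{1/2}$. Second-order perturbation theory
and the gap equation give the usual BCS kernels, proportional to
\[
\int d\xi\,\frac{j^2+4}{e_+e_-(e_++e_-)}\qquad\text{and}\qquad
\int d\xi\,\frac{j^2}{e_+e_-(e_++e_-)}
\]
for the amplitude and the phase. These too are nonnegative in each
direction.

A static gluon or photon vector potential acts on the quarks with
velocities $\pm{\bf v}$ only through ${\bf v}\cdot{\bf A}$. For each
${\bf v}$ it can be removed by a gauge rotation of angle
$g\,{\bf v}\cdot{\bf A}/j$, where $g$ is the coupling. The
diamagnetic term and the Jacobian of this rotation are the same as
in unpaired matter, whose static magnetic response vanishes at order
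$\mu^2$. What remains is a ${\bf v}$-dependent shift of
$\delta\Phi_{\gamma3}$ and of the phase of $\Phi_{33}$. Second-order
terms in the rotation do not contribute, because the gap equation
holds in each direction. The kernels of these components are
nonnegative direction by direction. Hence \emph{the full quadratic
form in gap and gauge fluctuations is nonnegative at all wave
numbers in the range {\rm(\ref{window})}}.

For example, when the same two colors pair in both chiralities, the
transverse self-energy of the gluons $A_{4,\ldots,7}$ is
\begin{equation}
\Pi(q)=\frac{g^2\mu^2}{8\pi^2}\left\langle
\Big(1-\frac{j^2}{q^2}\Big)
\frac{\ln[1+(2-h^2)j^2+j^4]}{j^2}\right\rangle,\qquad
\Pi(0)=\frac{g^2\mu^2}{6\pi^2}\left(1-\frac{\mu_S^2}{8D^2}\right).
\end{equation}
The limit agrees with the two-flavor Meissner mass
$(g^2\mu^2/6\pi^2)(1-2m^2/D^2)$ of Huang and Shovkovy \cite{hs}, at
mismatch $m=\mu_S/4$. By Eq.~(\ref{new}), it stays positive exactly
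as long as 2SC$K^0$ is favored over unpaired matter.

These results also constrain the transition into 2SC$K^0$. The state
$x_1=0$, $x_2=x_3=1/\sqrt2$ has $W=4h^2-4\sqrt2$ for
$h^2\le\sqrt2$, by Eqs.~(\ref{P}), (\ref{scale}) and (\ref{T0}).
This is below $2h^2-4$ when $h^2<2(\sqrt2-1)$. The lower edge
$\mu_S^c$ of the interval in which 2SC$K^0$ is the minimum of the
class (\ref{ansatz}) therefore obeys
\begin{equation}
2.29\,\Delta_0<\mu_S^c\le2.52\,\Delta_0 .\label{edge}
\end{equation}
At $q=0$, $N=2\ln(1+2h^2)$, and the last three lines of
Eq.~(\ref{kernels}) are strictly positive for all $h^2>\frac12$ in
the range considered. Apart from symmetry directions, 2SC$K^0$ is
thus a strict local minimum on both sides of $\mu_S^c$. The states
that replace it must lie a finite distance away. The gaps jump, and
the transition is of first order.

In summary, a maximal $K^0$ rotation neutralizes every spin-zero
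pairing pattern at the chemical potentials of unpaired matter. For
two-flavor pairing it yields the 2SC$K^0$ phase, Eq.~(\ref{new}).
For $m_s^2/\mu$ between $5.04\Delta_0$ and $7.12\Delta_0$, this
phase lies below gCFL and gCFL$K^0$, and the chromomagnetic
instability is absent from it altogether.

Some questions remain open. Our results do not resolve the
instabilities found in Ref.~\cite{gsk} below $\mu_S^c$. Gap matrices
outside the class (\ref{ansatz}) and inhomogeneous states have been
treated only as small fluctuations. We have therefore not excluded a
crystal of finite amplitude \cite{rsh} with still lower free energy,
and crystalline pairing is expected to win near the upper end of the
range (\ref{window}). Eq.~(\ref{new}) is the homogeneous free energy
with which such crystals should be compared. At neutron star
densities, corrections of order $m_s^2/\mu^2$ and instanton effects
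distinguish $ud$ from $us$ pairing, and they must be included before
the phase can be located there.

\end{document}
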